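\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\ii{\mathrm{i}}
\def\col{\mathrm{col}}
\def\tr{\mathrm{tr}}
\def\Re{\mathrm{Re}\,}
\def\FCP{\mathrm{FCP}}
\def\FDP{\mathrm{FDP}}
\def\eps{\varepsilon}

\title{Oracle Post-Selection Inference for Arbitrary\\ Sequential Regression Procedures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forward stepwise and least angle regression use the response to choose the
coefficients that they report. We show that the realized empirical distribution
of the errors in these coefficients can be recovered from the same response. The
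result holds under Gaussian noise for every fixed design, every mean vector, and
every procedure that adds variables one at a time. It also covers any other
selection method whose reported estimates have a correlation matrix of bounded
norm. Selection uses all of the data, without randomization, and no stability is
assumed. Our estimator reruns the procedure on noisier responses, a number of
times that does not grow with the dimension. It gives confidence intervals of
bounded length that control the false coverage proportion, and a stopping rule
that controls the proportion of false sign claims. Both asymptotically match an
oracle who knows the mean. The guarantees apply when the number of reported
coefficients is proportional to the rank of the design, and they hold, for each
mean, at all but a vanishing fraction of noise levels. The proof rests on a
dimension-free theorem for the online prediction of nonlinear statistics in
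adversarially chosen bases.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that a response $y\in\R^n$ follows the model
\begin{equation}
\label{eq:model}
y\sim N(\theta,\sigma^2 I),
\end{equation}
and let $X\in\R^{n\times p}$ be a fixed matrix of predictors, of rank $d$. The
mean $\theta$ is unrestricted. Except in Corollary \ref{cor:unknown}, $\sigma$ is
known.

A sequential procedure, such as forward stepwise regression (FS) or least angle
regression (LAR), adds at each step a predictor outside the span of those
already chosen. Let $v_j$ be the residual of the $j$th chosen predictor on its
predecessors, scaled to unit length and signed so that $v_j^Ty\geq0$. Put
\begin{equation}
\label{eq:zmu}
z_j=v_j^Ty/\sigma, \qquad \mu_j=v_j^T\theta/\sigma .
\end{equation}
Then $z_j$ is the usual test statistic for the entering variable. Its target
$\mu_j$ is the coefficient of that variable when $\theta$ is regressed on the
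current model, signed and measured in standard errors. These are the targets
studied by \citet{TTLT}. With prespecified contrasts $v_j$, the errors
$z_j-\mu_j$ would be independent standard normals. After selection their
distribution depends on $\theta$, on $X$, and on the procedure.

An example shows what one would like to achieve. Take $X=I$ with $d$ large, run
$d/20$ steps of FS, and report the intervals $z_j\pm c$. We want 90\% of them to
cover. If $d/20$ of the means are very large and the rest are zero, the
classical multiplier $c=1.645$ is right. If $\theta=0$, these intervals all
miss, and the right multiplier is $2.807$. Simultaneous inference uses about
$\sqrt{2\log d}$ in both cases. An oracle who knew $\theta$ would just take the
90th percentile of the realized errors $|z_j-\mu_j|$.

In this example the oracle can be imitated by empirical Bayes methods, because
the contrasts come from one fixed basis and are chosen by a threshold. For a
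general design neither is true. The response picks one of up to $p!$ bases, and
a small change in $y$ can alter an early step and hence all of the later ones.

We prove that the oracle can be imitated nonetheless, for every design and every
sequential procedure. The same theorem gives a stopping rule with error control
for the targets \eqref{eq:zmu}, a problem that \citet{TTLT} left open. The
guarantees differ in kind from theirs. They are asymptotic in $d$, they concern
proportions among many reported coefficients, and they involve an average over
an arbitrarily short range of noise levels.

\subsection{Related work}

\citet{TTLT} and \citet{LSST} obtain exact inference by conditioning on a
polyhedral selection event; \citet{NPW} review later developments. For the
lasso, the resulting intervals typically have infinite expected length
\citep{KL}. With Gaussian designs and $p$ proportional to $n$, \citet{Ota} shows
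that a typical one exceeds the classical length by a factor of order $\sqrt n$.
He also shows that the fraction of them that cover does not concentrate, and he
estimates that fraction from the geometry of the lasso. The simultaneous
intervals of \citet{Berk} allow any selection rule, but their multiplier
diverges with $d$. For stopping, the rules of \citet{GSell} require independent
p-values. \citet{FTTT} supply such p-values for a different null hypothesis,
namely that the current model is correct.

If the selection is run on a noisier response, an independent copy is left over
for inference \citep{TT,RY}. Noisy refits also underlie simulation extrapolation
\citep{CS}, and risk estimation after model search \citep{Tian,OLT}. We use the
same device, but our targets are those selected by the original response, and
these need not resemble the targets of any refit.

Our criteria come from compound decision theory \citep{Robbins,AKP} and from the
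false coverage rate \citep{BY}. In that literature the parameters belong to a
list that is fixed in advance. The same is true of \citet{LFL}, who give a
conservative estimate of the false discovery rate of any variable selection
method, for full-model hypotheses. \citet{Feldman} study the related problem of
estimating the probability of a data-dependent event from the sample that
produced it.

The proof borrows several ideas. Answering adaptive queries with an online
learner is familiar from private data analysis \citep{HR}. Lemma \ref{lem:tuple}
uses sunflowers \citep{ER}, with thresholds as in the hypergraph decompositions
of \citet{GKM}. Sampling the petals of a sunflower is a technique from the study
of locally decodable codes \citep{GL}. The last step is Stein's method, in its
characteristic function form. That averaging over the noise level can yield
concentration is the idea behind the pinning lemmas of \citet{Montanari} and
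\citet{Eldan}.

\subsection{Notation and outline}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of
a matrix, and $\|\cdot\|_F$ for the Frobenius norm of a matrix or tensor. The
projection onto $\col(X)$ is $P$, and $\ii=\sqrt{-1}$. A {\it frame} is a matrix
$V\in\R^{d\times d}$ with $\|V\|\leq1$. We use two standard matrix facts. The
{\it Schur test} says that a matrix with absolute row sums at most $r$ and
absolute column sums at most $c$ has norm at most $\sqrt{rc}$. Also, if
$G,G'\succeq0$, their entrywise product is positive semidefinite and has norm at
most $\|G\|\max_jG'_{jj}$.

Section \ref{sec:summary} states the statistical results. Section \ref{sec:game}
presents the prediction theorem behind them, and Section \ref{sec:reruns} turns
it into an estimator. Section \ref{sec:discussion} is a discussion. Proofs are in
the appendix.

\section{Summary of results}
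\label{sec:summary}

Fix $\kappa\geq1$. A {\it rule} is any measurable map that takes $(y,\sigma)$ to
contrasts $v_1,\ldots,v_d\in\col(X)$ and functions
$\psi_1,\ldots,\psi_d:\R\to[-1,1]$, such that
\begin{equation}
\label{eq:rule}
\sum_{j=1}^d v_jv_j^T\preceq\kappa I, \qquad
\text{each $\psi_j$ is $\kappa$-Lipschitz}.
\end{equation}
A rule that reports fewer than $d$ contrasts sets the remaining $v_j$ and
$\psi_j$ to zero. With $\mu_j$ as in \eqref{eq:zmu}, its {\it score} is
\begin{equation}
\label{eq:score}
\Psi=\frac1d\sum_{j=1}^d\psi_j(\mu_j).
\end{equation}
The score is random and unobserved. Since $\psi_j$ may depend on $j$ and on $y$,
scores include all bounded Lipschitz averages of the triples $(j/d,z_j,\mu_j)$.

The contrasts of a sequential procedure are orthonormal, so they satisfy
\eqref{eq:rule} for every $X$. One can instead report all least squares
coefficients in a final model $A$, chosen for instance by the cross-validated
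lasso or by best subset selection. Their unit contrasts satisfy \eqref{eq:rule}
whenever $X_A^TX_A$ has condition number at most $\kappa$.

Given $\theta$, $\sigma_0>0$ and $\eta>0$, let $\bar\P$ and $\bar\E$ refer to the
model \eqref{eq:model} with $\log\sigma$ drawn uniformly from
$[\log\sigma_0,\log\sigma_0+\eta]$. The analyst is told the value of $\sigma$.

\begin{theorem}[\textbf{Every score can be estimated}]
\label{thm:main}
For all $\kappa\geq1$ and $\eps,\eta>0$ there are constants $K$ and $d_0$, and a
randomized estimator $\hat\Psi$, with the following property. The estimator sees
$(X,y,\sigma)$ and evaluates the rule at no more than $K$ inputs. For every $X$
of rank $d\geq d_0$, every rule, every $\theta\in\R^n$ and every $\sigma_0>0$,
\begin{equation}
\label{eq:main}
\bar\E\,|\hat\Psi-\Psi|\leq\eps .
\end{equation}
\end{theorem}

\begin{remark}
\label{rem:parity}
It is not enough to estimate the score of one slightly noisier run. Let $X=I$
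and $\theta=0$. Suppose that the rule reports the half of the coordinates with
the largest $|y_j|$ when $\prod_jy_j>0$, and the other half otherwise. After any
fixed amount of noise is added, the rule switches between these two options with
probability tending to $1/2$.
\end{remark}

In the corollaries below, ``large $d$'' means above a threshold that depends only
on the constants named and on $\eta$. In particular the threshold does not depend
on $X$, $\theta$, $\sigma_0$ or the procedure. The same holds for the number of
reruns.

\subsection{Confidence intervals}

Suppose that a procedure reports $k=k(y)$ unit contrasts satisfying
\eqref{eq:rule}, where $\rho d\leq k\leq d$. The false coverage proportion of the
intervals $z_j\pm c$, and the oracle multiplier, are
\[
\FCP(c)=\frac1k\,\#\{j\leq k:|z_j-\mu_j|>c\},\qquad
c^*(\alpha)=\min\{c\geq0:\FCP(c)\leq\alpha\}.
\]

\begin{corollary}[\textbf{Intervals of oracle length}]
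\label{cor:intervals}
Fix $\kappa\geq1$, $\rho>0$ and $0<\eps<\alpha<1$. There is a multiplier $\hat c$,
computed from the data, such that for large $d$, with $\bar\P$-probability at
least $1-\eps$,
\[
\FCP(\hat c)\leq\alpha \qquad\text{and}\qquad
\hat c\leq c^*(\alpha-\eps)+\eps\leq\sqrt{\frac{2\kappa}{\rho(\alpha-\eps)}}+\eps .
\]
\end{corollary}

Any multiplier with $\FCP\leq\alpha$ is at least $c^*(\alpha)$. So $\hat c$ is
optimal, up to the slack $\eps$, on the data set at hand.

\subsection{Model selection}

Now consider the path of a sequential procedure. Step $j$ makes a false claim if
$\mu_j\leq0$, that is, if the population coefficient is zero or its sign differs
from the fitted sign. Define
\[
\FDP_t(k)=\frac{\#\{j\leq k:\mu_j\leq t\}}{\max(k,1)} .
\]
Thus $\FDP_0(k)$ is the proportion of false claims in the first $k$ steps, while
$\FDP_\eps(k)$ also counts effects below $\eps$ standard errors as false.

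\begin{corollary}[\textbf{An oracle stopping rule}]
\label{cor:stop}
Fix $0<\eps<\alpha<1$. There is a stopping point $\hat k\geq0$, computed from the
data, such that for large $d$, with $\bar\P$-probability at least $1-\eps$,
\[
\FDP_0(\hat k)\leq\alpha, \qquad\text{and}\qquad
\hat k\geq k \;\text{ for every step $k\geq\eps d$ with } \FDP_\eps(k)\leq\alpha-\eps .
\]
\end{corollary}

This applies to ordinary FS and LAR, with no condition on the correlations
between predictors and no linear model for $\theta$.

\subsection{The noise level}

The average in $\bar\E$ is part of the guarantee and is not a step in the method:
no noise is added before the model is selected. By Markov's inequality,
\eqref{eq:main} says that for each $\theta$, the risk is at most $\sqrt\eps$ at
all but a fraction $\sqrt\eps$ of the noise levels in every window of
logarithmic length $\eta$. Both $\eps$ and $\eta$ may tend to zero slowly with
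$d$.

One can instead hold $\sigma=1$ fixed and vary the signal strength. Extend the
rule to other noise levels by applying it to $y/\sigma$. The estimator then
depends only on $y/\sigma$ as well, and \eqref{eq:main} becomes an average over
the means $e^{-u}\theta$, $0\leq u\leq\eta$. So the exceptional means fill a
vanishing fraction of every short radial segment.

A consistent estimate of $\sigma$ can replace the true value.

\begin{corollary}[\textbf{Unknown variance}]
\label{cor:unknown}
For all $\kappa\geq1$ and $\eps,\eta\in(0,1]$ there is $u>0$ with the following
property. Suppose that, at each $\sigma$, a statistic $s^2$ is independent of $y$
and satisfies $\P(|s^2/\sigma^2-1|>u)\leq u$. Put $\hat\sigma^2=(1-U)s^2$, with
$U$ independent and uniform on $[u,2u]$. Then \eqref{eq:main} holds for large $d$
when $\hat\sigma$ replaces $\sigma$ in the rule, the score and the estimator.
\end{corollary}

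FS and LAR depend on $y$ only through $Py$. So for them, when $\theta\in\col(X)$
and $n-d$ is large, the corollary applies to $Py$ with $s^2$ the residual mean
square.

\section{Online prediction from weak samples}
\label{sec:game}

We consider games of $K$ rounds between a learner and an opponent, about a vector
$x\in\R^d$ that is hidden from the learner. In each round the learner moves, the
opponent replies, and a real-valued loss is incurred. The learner sees the reply
but not the loss. Between rounds the learner may draw {\it samples}. A sample of
precision $\delta$ is
\[
x+\delta^{-1/2}W,\qquad W\sim N(0,I).
\]
Each $W$, and each random choice made by the learner, is independent of all that
came before. The opponent may use $x$, the entire history, and randomness of its
own.

Call a game {\it learnable} if, for every accuracy $\eps\in(0,1]$ and budget
$\tau\in(0,1]$, there is a strategy with the following properties. The number of
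rounds and the schedule of samples are fixed in advance and do not depend on
$d$. The precisions sum to at most $\tau$. The expected average loss per round is
at most $\eps$, for every admissible $x$ and every opponent.

Write $e(v)=\exp(\ii v^Tx)$, and fix $M\geq1$. In the {\it ridge game},
$\|x\|^2\leq Md$. The learner announces a function $q:\R^d\to\C$. The opponent
replies with a frame, with rows $v_1,\ldots,v_d$, and complex weights
$|b_j|\leq1$. The loss is
\[
\frac1d\,\Re\sum_{j=1}^db_j\big(e(v_j)-q(v_j)\big).
\]

\begin{theorem}[\textbf{Dimension-free prediction}]
\label{thm:game}
The ridge game is learnable.
\end{theorem}

\begin{remark}
The samples are far too noisy to reveal $x$, yet they cannot be dispensed with.
Index the coordinates by $u\in\{0,1\}^m$, and let $x_u=(-1)^{u\cdot s}$ for a
random $s\in\{0,1\}^m$. In round $i$ let the opponent play the normalized
differences across the edges of the cube in direction $i$, with the least
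favorable weights. The values $e(v_j)$ then determine the new bit $s_i$. Without
samples, the expected loss stays bounded away from zero for $m=\log_2d$ rounds.
\end{remark}

The strategy splits each $v_j$ into two parts. One is a short sum of vectors from
earlier rounds. The other is, on average, nearly orthogonal to its counterparts
in other rounds, and can be predicted as though $x$ were Gaussian. We now state
the ingredients.

\subsection{Two tools}

The first is online gradient descent \citep{Zinkevich}. Let $\mathcal C$ be a
closed convex set containing $0$ in a Euclidean space. Put $p_1=0$, and let
$p_{i+1}$ be the projection of $p_i+\gamma g_i$ onto $\mathcal C$. Telescoping
$\|p_i-p\|^2$ shows that, for any vectors $g_i$ and any $p\in\mathcal C$,
\begin{equation}
\label{eq:ogd}
\sum_i\langle g_i,p-p_i\rangle\leq\frac{\|p\|^2}{2\gamma}+\frac\gamma2\sum_i\|g_i\|^2 .
\end{equation}

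The second is unbiased estimation from one sample.

\begin{lemma}[\textbf{Estimating exponential sums}]
\label{lem:est}
Let $F(u)=\sum_jh_j\exp(\ii v_j^Tu)$ be a finite sum, where the $h_j$ are complex
scalars, vectors or matrices. Given a sample $x+\delta^{-1/2}W$, define
\[
\hat F=\sum_jh_j\exp\Big(\ii v_j^T(x+\delta^{-1/2}W)+\frac{\|v_j\|^2}{2\delta}\Big).
\]
For any fixed linear map $J$,
\begin{equation}
\label{eq:chaos}
\E\big\|\hat F-F(x)-\delta^{-1/2}JW\big\|_F^2
=\frac{\|\nabla F(x)-J\|_F^2}{\delta}+\sum_{r\geq2}\frac{\|\nabla^rF(x)\|_F^2}{\delta^rr!}.
\end{equation}
If the $h_j$ are scalars and $\|v_j\|\leq R$, then
\begin{equation}
\label{eq:scalar}
\E|\hat F-F(x)|^2\leq\frac{e^{R^2/\delta}}{\delta}\,
\Big\|\sum_j|h_j|v_jv_j^T\Big\|\sum_j|h_j| .
\end{equation}
\end{lemma}

\subsection{Learning two moments}

In the {\it moment game}, $\|x\|^2\leq Md$. The learner announces a vector $a$
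with $\|a\|^2\leq Md$ and a matrix $\Gamma\succeq0$ with $\tr\,\Gamma\leq4Md$. The
opponent replies with a vector $g$ with $\|g\|^2\leq d$ and a symmetric matrix
$J$ with $\|J\|\leq1$. The loss is
\[
\frac1d\Big(g^T(x-a)+(x-a)^TJ(x-a)-\tr(\Gamma J)\Big).
\]
Thus $a$ and $\Gamma$ act as a mean and a covariance for $x$.

\begin{lemma}[\textbf{Moments}]
\label{lem:moment}
The moment game is learnable. The strategy keeps $\|\Gamma\|_F\leq C\sqrt d$,
where $C$ depends only on $M,\eps,\tau$.
\end{lemma}

\subsection{Learning short sums}

The {\it tuple game} has two constants $m$ and $D$. Both players know a
dictionary $w_1,\ldots,w_N\in\R^d$, with
\[
N\leq Dd,\qquad \sum_\ell w_\ell w_\ell^T\preceq DI .
\]
A {\it tuple} is a set $T$ of at most $m$ indices, and $w_T=\sum_{\ell\in T}w_\ell$.
The learner announces a number $q(T)$ in the unit disc for each tuple, with
$q(\emptyset)=1$. The opponent replies with complex weights $\nu(T)$ such that
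\begin{equation}
\label{eq:degree}
\sum_{T\ni\ell}|\nu(T)|\leq1\qquad\text{for each $\ell$}.
\end{equation}
The loss is $d^{-1}\Re\sum_T\nu(T)(e(w_T)-q(T))$.

\begin{lemma}[\textbf{Short sums}]
\label{lem:tuple}
The tuple game is learnable, with a number of rounds and a schedule that depend
only on $m,D,\eps,\tau$.
\end{lemma}

\subsection{Separating the two parts}

Fix an integer $H\geq1$. Put $\gamma=1/(3\sqrt H)$ and $B=(1+2\gamma)^{2H}$, and
fix an integer $K_1\geq B/\gamma$. Given frames $V_1,\ldots,V_{K_1}$, denote all of
their rows by $v_\ell$. Write $\ell'\prec\ell$ if row $\ell'$ belongs to an
earlier frame than row $\ell$. Starting from $\xi_\ell^0=v_\ell$, define
\begin{equation}
\label{eq:filter}
\xi_\ell^{h+1}=\xi_\ell^h-\frac{\gamma}{K_1}\sum_{\ell'\prec\ell}
\langle\zeta_\ell^h,\zeta_{\ell'}^h\rangle^3\,\xi_{\ell'}^h,
\qquad \zeta_\ell^h=\frac{\xi_\ell^h}{\max(1,\|\xi_\ell^h\|)} .
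\end{equation}
Note that $\xi^h_\ell$ depends only on $v_\ell$ and on the earlier frames.

\begin{lemma}[\textbf{Removing coherence}]
\label{lem:filter}
For $0\leq h\leq H$, the sum of $\xi_\ell^h(\xi_\ell^h)^T$ over the rows of any one
frame has norm at most $B$, and the sum over all rows has norm at most $2K_1$.
Moreover,
\[
\frac1H\sum_{h=0}^{H-1}Q_h\leq\frac7{\sqrt H},\qquad\text{where}\quad
Q_h=\frac1{K_1^2d}\sum_{\ell,\ell'}\langle\zeta_\ell^h,\zeta_{\ell'}^h\rangle^4 .
\]
\end{lemma}

It matters that the constant in the bound $2K_1$ does not grow with $H$. This
lets us fix the accuracy of the moment learner first and choose $H$ afterwards.

Given a splitting $v=w+\xi$ from \eqref{eq:filter}, the learner in Theorem
\ref{thm:game} predicts $e(w)$ with Lemma \ref{lem:tuple}, and multiplies this
prediction by the Gaussian factor
\[
\exp\Big(\ii\xi^Ta-\tfrac12(v^T\Gamma v-w^T\Gamma w)\Big).
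\]
The error due to this factor is the defect in Stein's identity for a certain
vector field. By Lemma \ref{lem:filter}, the second and higher derivatives of
this field are small. Two weak samples therefore suffice to find its affine
approximation at $x$, and this approximation is a legal reply in the moment game.
Appendix \ref{app:game} gives the details.

\section{Estimation by noisy reruns}
\label{sec:reruns}

By Fourier approximation, it is enough to estimate quantities of the form
\begin{equation}
\label{eq:phi}
\Phi=\frac1d\sum_{j=1}^db_j\exp(\ii\omega\mu_j),
\end{equation}
where the frequency $\omega$ is fixed and the weights $|b_j|\leq1$ are supplied by
the rule. Put $\lambda=\max(1,|\omega|\sqrt\kappa)$, and identify $\col(X)$ with
$\R^d$.

\subsection{Playing the game along a Brownian path}
\label{sec:forward}

Let $Y(t)$ be a standard Brownian motion in $\R^n$ with drift $\theta$, and put
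$y(t)=Y(t)/t$. Then $y(t)$ follows \eqref{eq:model} with $\sigma=t^{-1/2}$. Fix a
starting time $t_0$, and let the hidden vector be
\begin{equation}
\label{eq:hidden}
x=2\lambda\sqrt{t_0}\,P\big(\theta-y(t_0)\big).
\end{equation}
If $\Delta Y$ is the increment of $Y$ over a later interval of length
$\Delta t=4\lambda^2t_0\delta$, then
$2\lambda\sqrt{t_0}\,P(\Delta Y/\Delta t-y(t_0))$ is a sample of precision
$\delta$. We draw all samples in this way, from consecutive intervals starting at
$t_0$.

Run the strategy of Theorem \ref{thm:game} with $M=8\lambda^2$ and budget
$\tau=\min(1,\eta)/(8\lambda^2)$. Let $K$ be its number of rounds. If round $i$
begins at time $t_i$, we play the opponent as follows.

\begin{enumerate}
\item Apply the rule to $(y(t_i),t_i^{-1/2})$. The corresponding value of
\eqref{eq:phi} is $\Phi_i=d^{-1}\sum_j\tilde b_je(\tilde v_j)$, where
\[
\tilde v_j=\frac{\omega\sqrt{t_i/t_0}}{2\lambda}\,v_j,\qquad
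\tilde b_j=b_j\exp\big(\ii\omega\sqrt{t_i}\,v_j^Ty(t_0)\big).
\]
\item Form the prediction $\Pi_i=d^{-1}\sum_j\tilde b_jq(\tilde v_j)$, and let
$\hat\Phi_i$ be its projection onto the unit disc.
\item Draw an extra sample of precision $\tau/K$, and use Lemma \ref{lem:est} to
estimate $\Phi_i-\Pi_i$. Choose $\phi\in\C$ with $|\phi|=1$ so that $\phi$ times
this estimate is nonnegative. Reply with rows $\tilde v_j$ and weights
$\phi\tilde b_j$.
\end{enumerate}

The total precision is at most $2\tau$. Hence $t_i=(1+s_i)t_0$, for constants
$0\leq s_i\leq\min(1,\eta)$ that do not depend on $t_0$. In particular the
$\tilde v_j$ form a frame.

\subsection{The estimator}
\label{sec:estimator}

Given $(y,\sigma)$, draw $i$ uniformly from $\{1,\ldots,K\}$. Put $t=\sigma^{-2}$
and $t_0=t/(1+s_i)$. Set $Y(t)=ty$, and simulate $Y$ on $[0,t]$ as a Brownian
bridge. This is its correct conditional law, whatever the value of $\theta$. Run
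the construction above from $t_0$, stop after step 2 of round $i$, and return
$\hat\Phi=\hat\Phi_i$.

The last call to the rule is made on the observed $y$, so $\Phi_i=\Phi$. The
earlier calls are made on noisier responses, whose errors can be checked against
the part of the path that they have not seen. The learner is accurate in most
rounds, and after averaging over $\sigma$, the round containing the real data is
a typical round.

\section{Discussion}
\label{sec:discussion}

We have shown that selection, however unstable, does not hide the distribution of
its own errors. For any sequential procedure on any design, a bounded number of
reruns suffices to match an oracle in choosing interval widths and in stopping.

Theorem \ref{thm:main} also has a Bayesian reading. Under any prior on $\theta$, at
most noise levels, the posterior law of the score is concentrated, even when the
rule is designed to make it as diffuse as possible. The pinning lemmas of
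\citet{Montanari} and \citet{Eldan} give such concentration for statistics of a
fixed coordinate system, or for linear statistics. Here the statistic is
nonlinear and the basis depends on the data.

The results have three limitations. First, we do not know whether some estimator
succeeds at every noise level. Ours cannot, since a rule may behave at one value
of $\sigma$ in a way that it does at no larger value. Second, the error in the
score is small relative to $d$, so we learn nothing about a single coefficient or
a very sparse model. Third, although the work outside the reruns consists of a
bounded number of standard matrix computations, the nested constructions make $K$
and $d_0$ enormous. Finding a version with practical constants is open.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:est}}

Let $\hat e(v_j)$ be the exponential that multiplies $h_j$ in $\hat F$. The
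Gaussian characteristic function gives $\E\hat e(v)=e(v)$ and
\[
\E\big[\hat e(v)\overline{\hat e(v')}\big]=e(v)\overline{e(v')}\exp(v^Tv'/\delta).
\]
Also,
\begin{equation}
\label{eq:deriv}
\|\nabla^rF(x)\|_F^2=\sum_{j,j'}\langle h_j,h_{j'}\rangle\,e(v_j)\overline{e(v_{j'})}\,(v_j^Tv_{j'})^r .
\end{equation}
Expanding $\exp(v^Tv'/\delta)-1$ proves \eqref{eq:chaos} for $J=0$. The general
case follows from Gaussian integration by parts, which gives
$\E[\hat F\otimes W]=\delta^{-1/2}\nabla F(x)$.

For scalar $h_j$, the matrix with entries $|h_jh_{j'}|^{1/2}v_j^Tv_{j'}$ has norm
$\|\sum_j|h_j|v_jv_j^T\|$. Multiplying it entrywise by $(v_j^Tv_{j'})^{r-1}$
increases the norm by a factor of at most $R^{2(r-1)}$. The right side of
\eqref{eq:deriv} is the quadratic form of this product at a vector of squared
length $\sum_j|h_j|$. Summing over $r\geq1$ gives \eqref{eq:scalar}. \qed

\subsection{Proof of Lemma \ref{lem:moment}}

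Use $K'$ epochs of $K''$ rounds each, and put $\delta=\tau/K'$. Within an epoch,
hold $a$ fixed and write $\Delta=x-a$, so that $\|\Delta\|^2\leq4Md$. Start $\Gamma$
at zero, and update it by online gradient descent over its admissible set, with
gradients $J$ and step $1/\sqrt{K''}$. Since $\|J\|_F^2\leq d$, we have
$\|\Gamma\|_F\leq\sqrt{K''d}$ throughout.

Let $\bar g$ and $\bar J$ be the averages of the replies over the epoch. Put
$r=\lceil\delta d\rceil$, let $\lambda$ be the positive part of the $r$th largest
eigenvalue of $\bar J$, and let $S=(\bar J-\lambda I)_+$. Then
\[
\bar J\preceq\lambda I+S,\qquad \|S\|\leq1,\qquad \|S\|_F^2\leq r-1\leq\delta d .
\]
If $\lambda>0$, let $\Gamma^*$ be $4Md/r$ times the projection onto $r$ leading
eigenvectors of $\bar J$. Otherwise let $\Gamma^*=0$. This matrix is admissible,
$\|\Gamma^*\|_F^2\leq16M^2d/\delta$, and
$\tr(\Gamma^*\bar J)\geq\lambda\|\Delta\|^2$. Applying \eqref{eq:ogd} with
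$p=\Gamma^*$, the average loss in the epoch is at most
\[
\frac1d\,\Delta^T(\bar g+S\Delta)+\frac{16M^2/\delta+1}{2\sqrt{K''}} .
\]

At the end of the epoch, draw a sample $x'$ of precision $\delta$, and put
$\hat g=\bar g+S(x'-a)$. Given the past, $\hat g$ has mean $\bar g+S\Delta$, and
\[
\E\|\hat g\|^2\leq(1+2\sqrt M)^2d+\|S\|_F^2/\delta\leq10Md .
\]
Update $a$ by online gradient descent over its ball, with gradient $\hat g$ and
step $1/\sqrt{K'}$. By \eqref{eq:ogd} with $p=x$, the average of
$d^{-1}\E\,\Delta^T\hat g$ over the epochs is at most $11M/(2\sqrt{K'})$. Choose
$K'$ large, and then $K''$ large. \qed

\subsection{Proof of Lemma \ref{lem:tuple}}

The empty tuple incurs no loss, so we ignore its weight. We use induction on $m$,
the case $m=0$ being trivial. Take an {\it outer} learner for tuples of size at
most $m-1$, with accuracy $\eps/2$ and budget $\tau/2$, and let $K'$ be its number
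of rounds. Each of its rounds becomes an epoch of $K''$ rounds. Put
$\delta=\tau/(2K')$. Thresholds $L_1\geq\cdots\geq L_m\geq1$ are chosen below.

\medskip\noindent{\it Predictions.} Fix an epoch, and let $q'$ be the current move
of the outer learner. The {\it load} of a nonempty tuple $C$ is the sum of
$|\nu(T)|$ over all $T\supseteq C$ and all earlier rounds of the epoch. Call $C$
{\it heavy} if its load is at least $L_{|C|}$. By \eqref{eq:degree}, a load grows
by at most 1 per round, and the total weight played in the epoch is at most
$NK''$. So the loads sum to at most $2^mNK''$. Hence at most $2^mNK''/L_c$ tuples
of size $c$ become heavy, and at most $2^mNK''/L_m$ in all.

If $T$ has no heavy subset, predict $q(T)=0$. Otherwise choose a heavy subset $C$
of largest size, call it the {\it core} of $T$, and predict
\[
q(T)=p(C)\,q'(T\setminus C).
\]
Here $p(C)$ is a number in the unit disc, set to zero at the start of the epoch
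and updated as described below. The error is
\begin{equation}
\label{eq:split}
e(w_T)-q(T)=\big(e(w_C)-p(C)\big)q'(T\setminus C)
+e(w_C)\big(e(w_{T\setminus C})-q'(T\setminus C)\big).
\end{equation}
We bound three contributions to $d$ times the total loss of the epoch.

\medskip\noindent{\it Tuples without a core.} Such a tuple contains an index whose
singleton is not yet heavy. Their total weight, and so their contribution, is at
most $N(L_1+1)\leq2NL_1$.

\medskip\noindent{\it The first term of \eqref{eq:split}.} In each round let $h_C$
be the sum of $\nu(T)q'(T\setminus C)$ over the tuples with core $C$. Then
$|h_C|\leq1$, and the sum of $|h_C|$ over all cores and rounds is at most $NK''$.
Update $p(C)$ by online gradient descent on the disc, with gradient
$\overline{h_C}$ and step $(2^m/L_m)^{1/2}$. Summing \eqref{eq:ogd} over the heavy
tuples bounds the contribution by $NK''(2^m/L_m)^{1/2}$.

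\medskip\noindent{\it The second term of \eqref{eq:split}.} This contributes at
most $\sum_C|S_C|$, where
\[
S_C=\sum\nu(T)\big(e(w_{T\setminus C})-q'(T\setminus C)\big).
\]
The sum runs over the rounds of the epoch and the tuples with core $C$ in that
round. Let $n_C$ be the corresponding sum of $|\nu(T)|$. If $|C|=m$, then $S_C=0$.
Suppose that $|C|=c<m$. Whenever $T$ has core $C$ and $\ell\in T\setminus C$, the
tuple $C\cup\{\ell\}$ is not heavy. So the terms of $S_C$ that involve a given
$\ell\notin C$ have total weight at most $L_{c+1}+1\leq2L_{c+1}$. By
Cauchy--Schwarz,
\[
\sum|\nu(T)|\,w_{T\setminus C}w_{T\setminus C}^T
\preceq2mL_{c+1}\sum_\ell w_\ell w_\ell^T\preceq2mDL_{c+1}I,
\qquad \|w_{T\setminus C}\|^2\leq mD .
\]
At the end of the epoch, estimate every $S_C$ from one sample of precision
$\delta$. By \eqref{eq:scalar}, $\E|\hat S_C-S_C|^2\leq GL_{c+1}n_C$ given the past,
where $G$ depends only on $m,D,\delta$. Using Cauchy--Schwarz and the count of
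heavy tuples,
\[
\E\sum_{|C|=c}|\hat S_C-S_C|\leq NK''\big(2^mGL_{c+1}/L_c\big)^{1/2}.
\]
Choose $\phi_C$ of modulus one with $\phi_C\hat S_C=|\hat S_C|$. Then
$|S_C|\leq\Re\phi_CS_C+2|\hat S_C-S_C|$. Reply to the outer learner by placing
weight $\phi_C\nu(T)/K''$ on $T\setminus C$, for every term of every $S_C$. This
reply satisfies \eqref{eq:degree}, and the outer loss is exactly
$(dK'')^{-1}\sum_C\Re\phi_CS_C$.

\medskip
Combining the three bounds, the expected average loss is at most
\[
\frac\eps2+D\bigg(\frac{2L_1}{K''}+\Big(\frac{2^m}{L_m}\Big)^{1/2}
+2\sum_{c=1}^{m-1}\Big(\frac{2^mGL_{c+1}}{L_c}\Big)^{1/2}\bigg).
\]
Choose $L_m,L_{m-1},\ldots,L_1,K''$ large, in this order. The total precision is at
most $\tau/2+K'\delta=\tau$. \qed

\subsection{Proof of Lemma \ref{lem:filter}}

Let $\Xi^h$ be the matrix with rows $\xi_\ell^h$, and $\Xi_i^h$ its block for the
$i$th frame. We prove by induction that
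\[
\|\Xi_i^h\|^2\leq B_h:=(1+2\gamma)^{2h},\qquad \|\Xi^h\|^2\leq K_1(1+5\gamma^2)^h .
\]
Both hold at $h=0$. They imply the first claim, since
$(1+5\gamma^2)^H\leq e^{5/9}<2$.

Assume them at $h$. Let
$G_{\ell\ell'}=\langle\zeta_\ell^h,\zeta_{\ell'}^h\rangle^3/K_1$, so that
$G\succeq0$. Since
$|G_{\ell\ell'}|\leq\langle\zeta_\ell^h,\xi_{\ell'}^h\rangle^2/K_1$, each row of $G$
has absolute sum at most 2, and at most $B_h/K_1$ within any one block. Write
$G=L+L^T+G_0$, with $G_0$ block diagonal and $L$ strictly block lower triangular.
Then $\Xi^{h+1}=(I-\gamma L)\Xi^h$. Let $L_i$ be the $i$th block row of $L$. The
Schur test gives
\[
\|L\|\leq2,\qquad \|G_0\|\leq B/K_1\leq\gamma,\qquad \|L_i\|\leq\sqrt{2B_h/K_1}.
\]
Hence
$\|\Xi_i^{h+1}\|\leq\sqrt{B_h}+\gamma\|L_i\|\sqrt{2K_1}\leq(1+2\gamma)\sqrt{B_h}$.
Moreover,
\begin{equation}
\label{eq:contract}
(I-\gamma L)^T(I-\gamma L)=I-\gamma G+\gamma G_0+\gamma^2L^TL\preceq(1+5\gamma^2)I-\gamma G,
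\end{equation}
and this completes the induction.

Put $E_h=\|\Xi^h\|_F^2/(K_1d)$, so that $E_0\leq1$ and $E_h\leq2$. Each $\xi_\ell^h$
is $\zeta_\ell^h$ times a factor of at least one, so
$\tr((\Xi^h)^TG\,\Xi^h)\geq K_1dQ_h$. Thus \eqref{eq:contract} gives
$E_{h+1}\leq E_h+10\gamma^2-\gamma Q_h$. Summing over $h<H$ yields
$\gamma\sum_hQ_h\leq19/9$, which implies the second claim. \qed

\subsection{Proof of Theorem \ref{thm:game}}
\label{app:game}

We give a strategy with budget $\tau$ and expected average loss at most $5\eps$.
Its constants are chosen in the following order.

\begin{enumerate}
\item Put $R^2=26M/\eps$, $\Lambda=e^{R^2/2}$ and $\Lambda'=10\Lambda\sqrt M$.
\item Take a moment learner with accuracy $\eps/\Lambda'$ and budget $\tau/3$. Let
$K_0$ be its number of rounds, let $\|\Gamma\|_F\leq C_0\sqrt d$, and put
$\delta=\tau/(6K_0)$.
\item Take $H$ large in terms of these constants, as required in Step 4. Take
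$\gamma$, $B$ and $K_1$ as in Lemma \ref{lem:filter}.
\item Take $\beta>0$ with $1/\beta$ an integer and
$\sqrt M\,H(2K_1)^{3/2}\beta^{1/3}\leq\eps$. Put $D=4HK_1/\beta$.
\item Take a tuple learner with constants $m=D$ and $D$, accuracy
$\eps/(\Lambda D)$ and budget $\tau/(3K_0K_1)$. Let $K_2$ be its number of rounds.
\end{enumerate}

There are $K_0$ epochs, each of $K_1$ blocks, each of $K_2$ rounds. An epoch is one
round of the moment game, and $(a,\Gamma)$ denotes the moment learner's move in it.
A block is one complete run of the tuple game. At the end of each block, we choose
one of its rounds uniformly at random and {\it record} the opponent's frame and
weights. Two further samples of precision $\delta$ are drawn at the end of each
epoch. The total precision is therefore at most $\tau$.

\medskip\noindent{\it Step 1: the dictionary.} Fix an epoch and its $i$th block. Let
$\xi_\ell^h$ be the vectors \eqref{eq:filter} for the frames $V_1,\ldots,V_{i-1}$
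recorded so far in the epoch. For any vector $v$, define $\xi^h(v)$ and
$\zeta^h(v)$ by treating $v$ as a row of $V_i$ in \eqref{eq:filter}. Then
\[
w^h(v):=v-\xi^h(v)=\sum_{h'<h}\sum_\ell c_\ell^{h'}(v)\,\xi_\ell^{h'},\qquad
c_\ell^{h}(v)=\frac{\gamma}{K_1}\langle\zeta^{h}(v),\zeta_\ell^{h}\rangle^3 .
\]
Let $v_1,\ldots,v_d$ be the rows of any frame $V$. Lemma \ref{lem:filter} applies to
the sequence $V_1,\ldots,V_{i-1},V,0,\ldots,0$. Since
$|c_\ell^h(v)|^{2/3}\leq\langle\zeta^h(v),\zeta_\ell^h\rangle^2\leq1$, it gives
\begin{equation}
\label{eq:sums}
\sum_\ell|c_\ell^h(v_j)|^{2/3}\leq2K_1,\qquad \sum_j|c_\ell^h(v_j)|^{2/3}\leq B\leq2K_1 .
\end{equation}

Round each coefficient $c$ toward zero to a multiple of $\beta$, and let
$\bar w^h(v)$ be the resulting vector. The rounding error is at most
$\beta^{1/3}|c|^{2/3}$. By \eqref{eq:sums} and the Schur test, for each $h'$ the
matrix of rounding errors has norm at most $2K_1\beta^{1/3}$. So the matrix with
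rows $w^h(v_j)-\bar w^h(v_j)$ has norm at most $H(2K_1)^{3/2}\beta^{1/3}$. Since
$\|x\|\leq\sqrt{Md}$,
\begin{equation}
\label{eq:round}
\frac1d\sum_j\big|e(w^h(v_j))-e(\bar w^h(v_j))\big|\leq\sqrt M\,H(2K_1)^{3/2}\beta^{1/3}.
\end{equation}
By decreasing $\beta$ in item 4, before $D$ and the tuple learner are fixed, we
may assume that the right side is at most $\eps/\Lambda$.

The dictionary for the block consists of $1/\beta$ copies of each vector
$\pm\beta\xi_\ell^h$, $h<H$. It has at most $2HK_1d/\beta\leq Dd$ elements, and the
sum of their outer products has norm at most $4\beta HK_1\leq D$. Each
$\bar w^h(v)$ is the sum over a tuple $T^h(v)$. By \eqref{eq:sums}, this tuple has
at most $2HK_1/\beta\leq D$ elements. Also by \eqref{eq:sums}, for each $h$ a given
element lies in $T^h(v_j)$ for at most $2K_1/\beta\leq D$ values of $j$.

\medskip\noindent{\it Step 2: the prediction.} Set $q(v)=0$ if $\|v\|>1$, as such
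vectors are never played. For $\|v\|\leq1$ and $h<H$, abbreviate $\xi=\xi^h(v)$ and
$w=w^h(v)$. Call the pair $(v,h)$ {\it tame} if $\|\xi\|\leq R$ and
$w^T\Gamma w\leq R^2$. For $s\in[0,1]$ put
\[
v(s)=w+s\xi,\qquad
\chi(s)=\exp\Big(\ii(1-s)\xi^Ta+\tfrac12v(s)^T\Gamma v(s)-\tfrac12v^T\Gamma v\Big).
\]
The vector $v(s)$ lies on the segment from $w$ to $v$. So by convexity,
$|\chi(s)|\leq\Lambda$ for tame pairs. With $p$ the current move of the tuple
learner, we announce
\[
q(v)=\frac1H\sum_{h:\,(v,h)\text{ tame}}\chi(0)\,p\big(T^h(v)\big).
\]

The function $f(s)=\chi(s)e(v(s))$ satisfies $f(1)=e(v)$, $f(0)=\chi(0)e(w)$ and
\begin{equation}
\label{eq:ode}
f'(s)=f(s)\big(\ii\xi^T(x-a)+\xi^T\Gamma v(s)\big).
\end{equation}
The loss in a round is therefore $\mathcal L_1+\mathcal L_2+\mathcal L_3+\mathcal L_4$,
where, with sums over pairs $(v_j,h)$,
\begin{align*}
\mathcal L_1&=\frac1{Hd}\Re\sum_{\text{not tame}}b_je(v_j), &
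\mathcal L_2&=\frac1{Hd}\Re\sum_{\text{tame}}b_j\chi(0)\big(e(w)-e(\bar w)\big),\\
\mathcal L_3&=\frac1{Hd}\Re\sum_{\text{tame}}b_j\chi(0)\big(e(\bar w)-p(T^h(v_j))\big), &
\mathcal L_4&=\frac1{Hd}\Re\sum_{\text{tame}}b_j\int_0^1f'(s)\,ds .
\end{align*}
By \eqref{eq:round}, $\mathcal L_2\leq\eps$. We reply to the tuple learner by placing
weight $b_j\chi(0)/(H\Lambda D)$ on $T^h(v_j)$ for each tame pair. By Step 1 this
satisfies \eqref{eq:degree}. The tuple loss is $\mathcal L_3/(\Lambda D)$, so the
expected average of $\mathcal L_3$ over a block is at most $\eps$.

Since the recorded round is uniform within its block, it remains to bound the
expected averages of $\mathcal L_1$ and $\mathcal L_4$ over the recorded rounds.

\medskip\noindent{\it Step 3: most pairs are tame.} From now on, sums run over the
rows of the $K_1$ recorded frames of an epoch. For each $h$, Lemma
\ref{lem:filter} gives $\sum\xi\xi^T\preceq2K_1I$. We also have
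$\sum vv^T\preceq K_1I$, and so
\begin{equation}
\label{eq:six}
\sum v(s)v(s)^T\preceq6K_1I\qquad\text{for all $s\in[0,1]$}.
\end{equation}
It follows that $\sum\|\xi\|^2\leq2K_1d$ and $\sum w^T\Gamma w\leq24MK_1d$. By Markov's
inequality, the average of $\mathcal L_1$ is at most $26M/R^2=\eps$.

\medskip\noindent{\it Step 4: the Stein term.} At the end of the epoch, draw $s$
uniformly from $[0,1]$, and define the vector field
\[
F(u)=\frac1{HK_1}\Re\sum_{\text{tame}}\ii\,b\,\chi(s)\exp\big(\ii v(s)^Tu\big)\,\xi,
\qquad u\in\R^d .
\]
Here $b$ is the recorded weight of the row. The learner knows the function $F$.
Let $J=\nabla F(x)$. By \eqref{eq:ode}, the average of $\mathcal L_4$ over the
recorded rounds is the expectation over $s$ of
\begin{equation}
\label{eq:stein}
\frac1d\Big((x-a)^TF(x)-\tr(\Gamma J)\Big).
\end{equation}
The bounds of Step 3 give $\|F(x)\|\leq\Lambda\sqrt{2d}$ and
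$\|J\|\leq\Lambda\sqrt{12}\leq4\Lambda$.

We next bound the higher derivatives. Write $F$ as the average of the $H$ fields
$F_h$ that collect the terms with a given $h$. For tame rows,
$\|v(s)\|\leq2R$ and $|\xi^T\xi'|\leq R^2|\zeta^T\zeta'|$, where a prime marks a
second row. By \eqref{eq:six}, the sum of $(v(s)^Tv'(s))^2$ over pairs of rows is
at most $36K_1^2d$. So for $r\geq2$, \eqref{eq:deriv} and H\"older's inequality give
\begin{align*}
\|\nabla^rF_h(x)\|_F^2
&\leq\frac{\Lambda^2R^2(2R)^{2r-3}}{K_1^2}\sum|\zeta^T\zeta'|\,|v(s)^Tv'(s)|^{3/2}\\
&\leq\frac{\Lambda^2R^2(2R)^{2r-3}}{K_1^2}\,(K_1^2dQ_h)^{1/4}(36K_1^2d)^{3/4}
\leq2\Lambda^2(2R)^{2r}Q_h^{1/4}d .
\end{align*}
Averaging over $h$, and using Jensen's inequality and Lemma \ref{lem:filter},
\begin{equation}
\label{eq:flat}
\|\nabla^rF(x)\|_F^2\leq4\Lambda^2(2R)^{2r}H^{-1/8}d\qquad(r\geq2).
\end{equation}

Below, $C$ denotes constants that depend only on $R$ and $\delta$. Draw a sample of
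precision $\delta$, and apply Lemma \ref{lem:est} to the exponential sum $\nabla F$.
Let $\hat J$ be the Frobenius projection of the resulting estimate onto the
matrices of norm at most $4\Lambda$. By \eqref{eq:chaos} and \eqref{eq:flat},
\[
\E\|\hat J-J\|_F^2\leq\sum_{r\geq1}\frac{\E\|\nabla^{r+1}F(x)\|_F^2}{\delta^rr!}\leq CH^{-1/8}d .
\]
Put $g=F(x)-\hat J(x-a)$, so that $\|g\|\leq\Lambda'\sqrt d$. Draw a second sample
$x'$ of precision $\delta$, and form $\hat F$ from it. Let $\hat g$ be the projection
of $\hat F-\hat J(x'-a)$ onto the ball of radius $\Lambda'\sqrt d$. Applying
\eqref{eq:chaos} with the linear map $\hat J$, and then \eqref{eq:flat} and the
last display, we get $\E\|\hat g-g\|^2\leq CH^{-1/8}d$.

Reply to the moment learner with $\hat g/\Lambda'$ and $(\hat J+\hat J^T)/(2\Lambda')$,
which is a legal move. Substituting $F(x)=g+\hat J(x-a)$ shows that \eqref{eq:stein}
equals $\Lambda'$ times the moment loss, plus
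\[
\frac1d\Big((x-a)^T(g-\hat g)+\tr\big(\Gamma(\hat J-J)\big)\Big).
\]
The first part has expected average at most $\eps$ over the epochs. The second has
expectation at most $C(2\sqrt M+C_0)H^{-1/16}$, which is at most $\eps$ for large
$H$. Thus $\mathcal L_4$ contributes at most $2\eps$, and the total is at most
$5\eps$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\noindent{\it Reduction to one frequency.} By \eqref{eq:rule},
\begin{equation}
\label{eq:bessel}
\sum_j(z_j-\mu_j)^2\leq\kappa\|P(y-\theta)\|^2/\sigma^2,
\end{equation}
and the right side is $\kappa$ times a $\chi_d^2$ variable. Put $R^2=8\kappa/\eps$.
The expected fraction of indices with $|z_j-\mu_j|>R$ is then at most $\eps/8$.

Extend the function $u\mapsto\psi_j(z_j+u)$ from $[-R,R]$ by reflection, to have
period $4R$. The extension is $\kappa$-Lipschitz and bounded by 1. Its Fej\'er mean
of order $r$ is bounded by 1, has coefficients of modulus at most 1, and is
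uniformly within $\eps/4$ of it, for some $r$ depending only on $\kappa$ and
$\eps$. Hence, at every $\theta$ and $\sigma$, the score $\Psi$ is within $\eps/2$
in mean absolute error of a sum of $2r+1$ quantities of the form \eqref{eq:phi}.
It suffices to estimate each of them to within $\eps'=\eps/(4r+2)$. We then add
the estimates, take the real part, and clip it to $[-1,1]$.

\medskip\noindent{\it A fixed starting time.} Use the construction of Section
\ref{sec:forward}, with a learner of accuracy $\eps'/4$. By \eqref{eq:hidden} and
Chebyshev's inequality, $\|x\|^2\leq Md$ with probability at least $1-2/d$.
Condition on a value of $y(t_0)$ for which this holds. Brownian increments are
independent of the past, so the construction is an instance of the ridge game.

Let $D_i=\Phi_i-\Pi_i$, and let $\hat D_i$ be its estimate in step 3. The loss in
round $i$ is
\[
\Re\phi D_i\geq|D_i|-2|\hat D_i-D_i|.
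\]
By \eqref{eq:scalar}, $\E|\hat D_i-D_i|^2\leq(K/\tau)e^{K/\tau}/d$. Also
$|\hat\Phi_i-\Phi_i|\leq\min(|D_i|,2)$. Write
$\mathcal R_i(t_0)=\E|\hat\Phi_i-\Phi_i|$. Theorem \ref{thm:game} now gives, for all
$d$ above a constant,
\begin{equation}
\label{eq:fixedstart}
\frac1K\sum_{i=1}^K\mathcal R_i(t_0)\leq\frac{\eps'}2\qquad\text{for every $t_0>0$}.
\end{equation}

\medskip\noindent{\it Averaging over the noise level.} At $\sigma=\sigma_0e^u$, the
estimator of Section \ref{sec:estimator} has risk
$K^{-1}\sum_i\mathcal R_i(\sigma_0^{-2}e^{-2(u+u_i)})$, where
$u_i=\frac12\log(1+s_i)\in[0,\eta]$. Shifting the variable in each term, and using
\eqref{eq:fixedstart},
\[
\bar\E|\hat\Phi-\Phi|\leq\frac1\eta\int_0^{2\eta}\frac1K\sum_{i=1}^K
\mathcal R_i(\sigma_0^{-2}e^{-2u})\,du\leq\eps' .
\]
The total number of calls to the rule, over all frequencies, depends only on
$\kappa,\eps,\eta$. \qed

\subsection{Proof of Corollary \ref{cor:intervals}}

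Put $c_0=\sqrt{2\kappa/(\rho(\alpha-\eps))}$. By \eqref{eq:bessel},
$c^*(\alpha-\eps)\leq c_0$ with probability at least $1-2/d$. Let $\mathcal G$ be the
set of multiples of $\eps/2$ in $[0,c_0+\eps/2]$. For $c\in\mathcal G$, let $\Psi_c$
be the score with
\[
\psi_j(\mu)=\min\big\{1,(2/\eps)(|z_j-\mu|-c)_+\big\}\qquad(j\leq k).
\]
Then $\FCP(c+\eps/2)\leq(d/k)\Psi_c\leq\FCP(c)$. Apply Theorem \ref{thm:main}, with
$\max(\kappa,2/\eps)$ in place of $\kappa$, to each of these scores. By Markov's
inequality and a union bound, for large $d$ they can all be estimated to within
$\rho\eps/2$ with probability at least $1-\eps/2$.

Let $\hat c$ be $\eps/2$ plus the least $c\in\mathcal G$ with
$(d/k)\hat\Psi_c\leq\alpha-\eps/2$, or $c_0$ if there is none. On the two events
above, the first grid point at or above $c^*(\alpha-\eps)$ qualifies, so
$\hat c\leq c^*(\alpha-\eps)+\eps$. Every qualifying $c$ has
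$\FCP(c+\eps/2)\leq\alpha$. \qed

\subsection{Proof of Corollary \ref{cor:stop}}

Let $\psi$ equal 1 on $(-\infty,0]$ and 0 on $[\eps,\infty)$, and be linear in
between. Put $N(k)=\sum_{j\leq k}\psi(\mu_j)$, summing over steps of the path. Then
$k\,\FDP_0(k)\leq N(k)\leq k\,\FDP_\eps(k)$ at each step $k$. For large $d$, Theorem
\ref{thm:main} lets us estimate $N(k)$ to within $\eps^2d/4$ at the boundedly many
multiples $k\leq d$ of $\lfloor\eps^2d/4\rfloor$, with probability at least
$1-\eps$. The increments of $N$ lie in $[0,1]$, so on this event we have estimates
with $|\hat N(k)-N(k)|\leq\eps^2d/2$ for all $k$.

Let $\hat k$ be the largest step $k\geq\eps d$ with $\hat N(k)\leq(\alpha-\eps/2)k$, or
$0$ if there is none. For $k\geq\eps d$ the estimation error is at most $\eps k/2$,
and both conclusions follow. \qed

\subsection{Proof of Corollary \ref{cor:unknown}}

Take $u\leq1/6$, and put $\Delta=\sigma^2-\hat\sigma^2$. The event
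$|s^2/\sigma^2-1|>u$ contributes at most $2u$ to the risk. On its complement,
$0\leq\Delta\leq3u\sigma^2$, and $(\sigma^2,\Delta)$ has density at most
$1/(\eta u\sigma_0^4)$. The change of variables to $(\hat\sigma^2,\Delta)$ has unit
Jacobian. So on this event the law of $(\hat\sigma,\Delta)$ is at most $C/\eta$ times
a product law, with $C$ an absolute constant. Under the product law,
$\log\hat\sigma$ is uniform on $[\log\sigma_0-1,\log\sigma_0+1]$ and $\Delta$ is
uniform on $[0,3e^2u\sigma_0^2]$.

Given $(\hat\sigma,\Delta)$, we can write $y=\theta'+\hat\sigma Z$, where
$\theta'=\theta+\sqrt\Delta\,Z'$ and $Z,Z'$ are independent standard normal vectors.
Under the product law, $\theta'$ is independent of $(\hat\sigma,Z)$. Apply Theorem
\ref{thm:main} conditionally on $\theta'$, with window length 2 and accuracy
$\eps\eta/(2C)$. The error in estimating the score at $\theta'$ then contributes at
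most $\eps/2$ to the actual risk. By \eqref{eq:rule}, replacing $\theta'$ with
$\theta$ changes the score by at most
$\kappa^{3/2}\sqrt\Delta/\hat\sigma\leq\kappa^{3/2}\sqrt{6u}$ in expectation. Choose
$u$ so that $2u+\kappa^{3/2}\sqrt{6u}\leq\eps/2$. \qed

\end{document}
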